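\documentclass[pre,twocolumn]{revtex4}

\usepackage{amsmath,amssymb}

\begin{document}

\title{Diffraction-free nonperiodic echoes from quantum mushroom billiard hats}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An open mushroom billiard hat of radius $R$ can return one short pulse of wave
number $k$ as a nonperiodic train of echoes with prescribed energies and
without diffractive satellites. We prove this for the wave equation in the
limit of large $kR$ and determine how late such echoes can be. For every size
of the opening the longest delay of a single clean echo is $(kR)^{1/3+o(1)}$
traversal times. For an explicit opening the echoes follow the Fibonacci rule
throughout. Their number can reach, and to leading order cannot exceed,
$\ln(kR)/(3\ln\gamma)$, where $\gamma$ is the golden mean.
\end{abstract}

\maketitle

Flat microwave resonators give direct access to the time resolved response of
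open quantum billiards~\cite{stoeckmann,dembowski}. An instructive example is
the hat of Bunimovich's mushroom billiard~\cite{bunimovich}. A particle sent
into it with a given angular momentum leaves after one of at most three numbers
of bounces~\cite{dietz06}, a consequence of the three gap
theorem~\cite{slater}. Long delays are usually due to marginally unstable
periodic orbits~\cite{altmann}. Openings without such orbits were found
in~\cite{georgiou}, Dettmann~\cite{dettmann} showed that the escape is then
governed by a single continued fraction, and the Fibonacci case was studied
in~\cite{tsugawa}. These works concern rays. For waves, Dietz \textit{et
al.}~\cite{dietz09} detected echoes at the classical delay times and proposed
the hat as a tunable pulse generator. For their opening ratio $1/3$ the
classical sequence is Fibonacci like only up to 37 bounces, and diffraction at
the opening adds many further peaks to the signal. Beams which avoid the edges
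of an opening are known in other cavities as particlelike scattering
states~\cite{rotter,gerardin}, and scaling arguments predict that classical
behavior near critical tori ends at a time which is a power of
$\hbar$~\cite{fishman}. This raises the question of which echo sequences the
hat can produce without diffraction. Here we construct such sequences for the
full wave equation, with freely chosen energies and delays up to nearly
$(kR)^{1/3}$. We also prove that no shaping of the incident wave can improve
this exponent, neither for a single echo at any opening nor for the Fibonacci
train which we exhibit. We know of no earlier proof of either bound.

We set the radius and the speed of light equal to one. The hat $H$ is the upper
half of the unit disk and the exterior $X$ is the half plane $y<0$. They are
joined by the opening $|x|<r$, $y=0$, with $0<r<1$. The field obeys
$\Box u=u_{tt}-\Delta u=0$ and vanishes on all walls. Fields odd in $x$ describe
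the quarter circle of~\cite{dietz09}, with its closed straight wall continued
into the exterior. We write $\mathbf z=(x,y)$, use polar coordinates
$(\rho,\theta)$, denote by $X_D$ the part of $X$ with $\rho<D$, and put
$u^*(x,y)=u(x,-y)$. A \emph{pulse} is a solution with energy
$\int(|u_t|^2+|\nabla u|^2)=1$ which contains only time dependences
$e^{-i\omega t}$ with $k\le\omega\le2k$. We consider families of pulses with
$k\to\infty$ and call a quantity \emph{negligible} if it is $O(k^{-A})$ for
every $A$. Let $\tau>0$ be fixed, as small or as large as desired. A pulse is
\emph{returned cleanly with delay} $T$ if its energy in $H$ is negligible for
$t\le-\tau$ and for $t\ge T+\tau$, and its energy in $X$ is negligible for
$\tau\le t\le T-\tau$.

As in~\cite{dietz06,dettmann}, rays are unfolded into the full disk. After $n$
bounces at the circle a ray with impact parameter $b$ moves along
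\begin{gather}
\mathbf z_n(t)=b(\cos\phi_n,\sin\phi_n)+(t-t_n)(-\sin\phi_n,\cos\phi_n),
\nonumber\\
\phi_n=\phi_0+2n\arccos b,\quad t_n=t_0+2n\sqrt{1-b^2}.
\label{eq:ray}
\end{gather}
We call this chord its $n$th \emph{passage}. It goes through the opening if
$|b|<r|\cos\phi_n|$. Thus each bounce rotates $\phi/\pi$ modulo one by
$\mp\beta$, and the opening becomes an arc of length $\ell$ centered at zero,
the \emph{hole}, where
\begin{equation}
\sin(\pi\beta/2)=|b|,\qquad\cos(\pi\ell/2)=|b|/r .
\end{equation}
For $|b|\ge r$ we put $\ell=0$. The bounce number $q$ of an entering ray is its
first return time to the hole. Given a constant $0<c<1$, we call $(b,q)$
\emph{admissible} if the rays with impact parameter $b$ and bounce number $q$
contain an arc of length $2c/q$. Our results are the following, with $\delta>0$
arbitrarily small.

(A) \textit{Every admissible pair with $q\le k^{1/3-\delta}$ yields a pulse
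which is returned cleanly, with a delay $T$ obeying}
\begin{equation}
\bigl|T-2q\sqrt{1-b^2}\bigr|\le2\sqrt{r^2-b^2}.
\label{eq:delay}
\end{equation}
\textit{Any set of these delays, spaced by more than $2\tau$, can be produced
from one incident pulse, with the energy divided among the echoes at will. For
every $r$ and small enough $c$, delays of order $k^{1/3-\delta}$ occur.}

(B) \textit{For every $r$, no pulse is returned cleanly with a delay
$T\ge k^{1/3+\delta}$.}

(C) \textit{For $r=r_*=\sin[\pi(5-\sqrt5)/20]=0.4206\ldots$ the bounce numbers
are exactly the Lucas numbers $L_j=1,3,4,7,11,18,\ldots$. One pulse can be
converted into echoes of any prescribed energies at times}
\begin{equation}
T_j=2L_j\sqrt{1-r_*^2}+O(1/L_j),\quad L_j\le k^{1/3-\delta},
\label{eq:lucas}
\end{equation}
\textit{with negligible emission in between. Conversely, fix $D>0$. If any
pulse has negligible energy in $X_{D+3}$ for $-k^{1/3+\delta}\le t\le0$, then
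it has negligible energy in $X_2$ for $0\le t\le D$.}

The last statement says that no echo of bounded duration can follow so long a
pause. The pauses of the Lucas train are of order $L_j\asymp\gamma^j$ with
$\gamma=(1+\sqrt5)/2$. Its greatest possible length is therefore
$[1+o(1)]\ln k/(3\ln\gamma)$.

We begin the proofs with three properties of the rays. First, $\ell$ is a
decreasing concave function of $\beta$, because
$d\ell/d\beta=-[(1-b^2)/(r^2-b^2)]^{1/2}$. It vanishes at
$\beta_r=(2/\pi)\arcsin r$. From
$\ell^2\le1-\cos(\pi\ell/2)\le\pi^2\ell^2/8$ and the concavity of the sine,
\begin{equation}
\frac{4\sqrt{1-r^2}}{\pi r}\,(\beta_r-\beta)\le\ell^2
\le\frac{\pi}{2r}\,(\beta_r-\beta).
\label{eq:ell}
\end{equation}
Second, by the three gap theorem~\cite{slater} the hole consists of at most
three arcs of constant bounce number. To find them, start from $0/1$ and $1/1$
and repeatedly replace one of the two fractions by their mediant, so that
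$p/q<\beta<p'/q'$ at each stage. Put $a=q\beta-p$ and $a'=p'-q'\beta$. Any
$q+q'$ successive points of an orbit cut the circle into arcs of lengths $a$
and $a'$. At the first stage with $\max(a,a')<\ell$ the bounce numbers are $q$,
$q'$ and $q+q'$, on arcs of lengths $\ell-a$, $\ell-a'$ and $a+a'-\ell$. Third,
if $p/q$ is reduced and $a=|q\beta-p|>0$, then every orbit comes within $a$ of
every point in at most $1/a+q$ steps. Indeed, in $n\beta=np/q\pm na/q$ we first
choose $n\le1/a$ to match the target modulo $1/q$, and then increase $n$ by
less than $q$ to fix the residue of $np$. We call this the covering property.

These properties give, for every $r$ and every large $Q$, an admissible pair
with $q\asymp Q$. Let $\|\cdot\|$ be the distance to the nearest integer and
$\eta$ a small constant. Choose $\beta$ with $\ell=1/Q$, and let $q_0$ be the
least $n\ge1$ with $\|n\beta\|<\ell$. Suppose that $q_0\ge\eta Q$. Then all
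bounce numbers are at least $\eta Q$. By Dirichlet's approximation theorem some
$n\le2Q$ has $\|n\beta\|\le\ell/2$, so half of the hole returns within $2Q$
bounces. One of the three arcs thus has length at least $\ell/6$ and
$\eta Q\le q\le2Q$. Suppose instead that $q_0<\eta Q$. By Eq.~(\ref{eq:ell})
there is a reduced fraction $p_0/q_0$ with $|q_0\beta_r-p_0|\le2/Q$. We now
change $\beta$ to $(p_0-a)/q_0$ with $a=3/Q$. Then
$\ell\asymp(q_0Q)^{-1/2}$, hence $2a<\ell<1/(4q_0)$. Consider the end piece of
the hole, of length $a$, which is pushed out of it by $q_0$ bounces. It does
not return for $n<q_0$, because $\|n\beta\|\ge1/q_0-a>\ell$. Nor does it return
for $q_0\le n\le Q/4$, because modulo $1/q_0$ it has advanced by $na/q_0$,
which lies between $a$ and $1/q_0-\ell$. By the covering property it has
returned after $Q$ bounces. One of the three arcs thus has length at least
$1/Q$ and $Q/4\le q\le Q$.

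For $r=r_*$ the ray analysis is an instance of that in~\cite{dettmann}. We give
it because uniform constants are needed. Here
$\beta_r=(5-\sqrt5)/10=[0;3,1,1,1,\ldots]$ has the convergents
$0/1,1/3,1/4,2/7,3/11,\ldots$ with denominators $L_j$. By Cassini's identity
those below $\beta_r$ obey
\[
1=5p^2-5pq+q^2=5q^2(\beta_r-p/q)(1-\beta_r-p/q).
\]
For $q\ge4$ this gives $0.422<q^2(\beta_r-p/q)<0.448$. The constants in
Eq.~(\ref{eq:ell}) are $2.746\ldots$ and $3.734\ldots$, so
\begin{equation}
1.07<q\,\ell(p/q)<1.3 .
\label{eq:margin}
\end{equation}
Take $\beta=p/q$ with $q=L_j=4,11,29,\ldots$. The stage formed by the two
preceding convergents has $a=a'=1/q$, and by Eq.~(\ref{eq:margin}) it is the
first with $\max(a,a')<\ell$. Hence $L_{j-2}$ and $L_{j-1}$ occur on arcs
longer than $0.07/L_j$. Every Lucas number is therefore admissible with
$c=0.008$ and $r_*-b=O(L_j^{-2})$.

Next let $\beta$ lie between two successive lower convergents $p/q$ and
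$p'/q'$. They form a stage for $\beta$, and $a+a'$ interpolates linearly
between $1/q$ and $1/q'$. Concavity, $\ell(0)=1$ and Eq.~(\ref{eq:margin}) give
\begin{equation}
\ell-a-a'\ge
\begin{cases}
0.07\,\beta,&\beta\le1/4,\\
0.07/q',&\beta\ge1/4 .
\end{cases}
\label{eq:gap}
\end{equation}
The sum $a+a'$ is the value of $\max(a,a')$ at the preceding stage. So the
bounce numbers come from an earlier stage, and all earlier stages are shared
with $\beta_r$. The stages $(0/1,1/1)$ and $(0/1,1/2)$ are excluded because
$\ell\le1-\beta/r_*<1-2\beta$. The others are pairs of successive convergents.
Thus only Lucas numbers occur.

We turn to the waves. For $s=m/\omega$ in a compact part of $(-1,1)$, Debye's
expansion~\cite{watson} gives the Hankel functions, up to negligible errors, as
$H^{(1,2)}_m(\omega)=\omega^{-1/2}Me^{\pm i\Theta}$ with
\begin{equation}
\begin{split}
\Theta&=\omega G(s)-\pi/4+\Theta_1/\omega,\\
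G(s)&=\sqrt{1-s^2}-s\arccos s .
\end{split}
\label{eq:debye}
\end{equation}
The real functions $M\asymp1$ and $\Theta_1$ are obtained by summing the
asymptotic series with Borel's lemma. All their derivatives with respect to $s$
and $\ln\omega$ are bounded. One bounce multiplies a partial wave by
$S_m(\omega)=-e^{2i\Theta}$. At a zero of $J_m$ we have $S_m=1$ up to a
negligible error.

Let $1\le N\le k^{1/3-\epsilon}$ with fixed $\epsilon>0$, let $|n|\le N$, and
let $|b|\le(1+r)/2$. To the ray~(\ref{eq:ray}) we attach the free waves
\begin{multline}
U_n=\sum_m\int d\omega\;\chi\Bigl(\frac{N^2(s-b)}{\kappa}\Bigr)
h\Bigl(\frac\omega k\Bigr)S_m(\omega)^n\\
\times J_m(\omega\rho)\,e^{im(\theta-\phi_0)-i\omega(t-t_0)} .
\label{eq:beam}
\end{multline}
Here $\chi$ and $h$ are smooth and real, $\chi$ is supported in $[-1,1]$ with
$\chi(0)=1$, and $h$ has compact support in $(0,\infty)$. The constant $\kappa$
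is small, depending on $r$, $c$ and $d=\min[\tau,(1-r)/2]$. Bessel's integral
and Poisson's formula give
\begin{equation}
U_n=\frac{i^n}{2\pi}\iiint\chi\,h\,e^{2in\Theta_1/\omega}
e^{i\omega\Phi}\,\omega\,ds\,d\phi\,d\omega ,
\end{equation}
where $\phi$ runs over the real line and
\[
\Phi=s(\phi-\phi_0)+2nG(s)-x\sin\phi+y\cos\phi-t+t_0 .
\]
On the support of $\chi$ we have $\partial_s\Phi=\phi-\phi_n+O(\kappa/N)$. For
$|\phi-\phi_n|\ge C\kappa/N$, each integration by parts in $s$ therefore gains
a factor of order $N^2/(k|\phi-\phi_n|)\lesssim N^3/k\le k^{-3\epsilon}$. We
may thus insert a smooth cutoff to $|\phi-\phi_n|\le2C\kappa/N$, which changes
$U_n$ by a negligible free wave, and we do so from now on. Then $\Phi$ and
$-\partial_\phi\Phi$ are the components of $\mathbf z-\mathbf z_n(t)$ along and
across the ray, up to $O(\kappa(1+\rho)/N)$. We integrate by parts in $\omega$
or in $\phi$, according to which component is larger. This shows that $U_n$ and
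its derivatives are negligible, and decrease rapidly in $\mathbf z$ and $t$,
outside the region
\begin{equation}
|\mathbf z-\mathbf z_n(t)|\le C'\kappa\,(1+|t-t_n|)/N .
\label{eq:tube}
\end{equation}
The constants $C$ and $C'$ do not depend on $\kappa$.

Near the edges of the opening a finer estimate is needed. Call a passage
\emph{clear} if $\phi_n/\pi$ is at least $c/N$ away from both ends of the hole.
Then $|s|-r|\cos\phi|$ has a fixed sign and modulus $\gtrsim N^{-2}$ for all
$s$ in the support and all $|\phi-\phi_n|\le4C\kappa/N$. Suppose that the
passage misses the opening and that $\mathbf z$ lies within $k^{-2}$ of the
opening. Then
\[
F=\partial_\phi\Phi=s-x\cos\phi-y\sin\phi
\]
obeys $|F|\gtrsim N^{-2}$ on this enlarged range. Since $F$ does not change
sign there, Taylor's formula with steps $\pm C\kappa/N$ gives
$|\partial_\phi F|\lesssim N|F|+1/N\lesssim N|F|$ on the support. The higher
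derivatives are bounded, so $|\partial_\phi^jF|\lesssim N^j|F|$ for all $j$.
Each integration by parts in $\phi$ gains $N/(k|F|)\lesssim N^3/k$. Hence $U_n$
and its derivatives are negligible near the opening, edges included.

Suppose next that a clear passage goes through the opening, at time $t_*$. The
same argument shows that $U_n$ is negligible within $k^{-2}$ of the wall
$r\le|x|\le1$, $y=0$. Since $|\cos\phi_n|\gtrsim c/N$, Eq.~(\ref{eq:tube})
extends this to $|x|>1$. It also shows that $U_n$ lies on one side of the line
$y=0$ for $|t-t_*|\ge d/2$, and away from the circle for $|t-t_*|\le d$.

We obtain two kinds of approximate solutions of the open problem. The first is
a beam $U_n$ which enters through the opening in a clear passage, taken for
$t\le t_*+d$, or one which leaves, taken for $t\ge t_*-d$. It is negligible
near all walls and can be cut off there. The second is
\begin{equation}
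Z-Z^*\ \text{in }H,\qquad0\ \text{in }X,\qquad Z=\sum_{n=n_1}^{n_2}U_n .
\label{eq:closed}
\end{equation}
On the circle this sum telescopes, because $J_m=H_m^{(2)}(1-S_m)/2$ there. Only
$H_m^{(2)}(S_m^{n_1}-S_m^{n_2+1})/2$ remains. We have
$\partial_\omega\Theta=\sqrt{1-s^2}+O(k^{-2})$ at fixed $m$. Integration by
parts in $\omega$, with a gain $N^2/k$ per step, shows that the remainder is
negligible unless $t$ is within $d/2$ of $t_{n_1}-\sqrt{1-b^2}$ or of
$t_{n_2}+\sqrt{1-b^2}$. At the times in between we remove it by a negligible
smooth correction of $Z$. The only other error of~(\ref{eq:closed}) is the jump
$2\partial_yZ$ of the normal derivative across the opening. It is negligible as
long as all the $U_n$ are negligible there. For both kinds, then, the source
term and its time derivative are negligible in the Sobolev space $H^{-1}$. By
the energy estimate they differ from exact solutions by negligible energy over
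any time polynomial in $k$. For the first kind this holds on the whole half
axis, since its errors decrease rapidly in $t$.

To prove (A), take $N=q$, let $h$ be supported in $(1,2)$, and choose the
middle ray of the admissible arc, timed to enter at $t=0$. The arc moves
rigidly. It lies in the hole for $n=0$ and $n=q$ and outside it in between, so
all these passages are clear. Let $T$ be the exit time of the ray.
Equation~(\ref{eq:delay}) holds because a chord meets the opening within
$\sqrt{r^2-b^2}$ of its midpoint. Use $U_0$ for $t\le d$, and use
Eq.~(\ref{eq:closed}) with $n_1=0$, $n_2=q$ for $d/2\le t\le T-d/2$. For
$t\ge T-d$ use whichever of $U_q$ and $-U_q^*$ moves downward. By
Eq.~(\ref{eq:tube}) these expressions agree on the overlaps up to negligible
terms. Joining them smoothly gives a function negligibly close to an exact
solution for all times. A smooth band pass filter, equal to one on the support
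of $h(\omega/k)$, makes this solution strictly band limited and changes it
negligibly. After normalization it is a pulse which is returned cleanly.

All estimates are uniform in the admissible pair. Two such pulses whose delays
differ by more than $2\tau$ are orthogonal in the energy product, up to a
negligible error, because at some time one is in $X$ and the other in $H$. For
pulses $u_j$ and energies $E_j$ with $\sum E_j=1$, the superposition
$\sum\sqrt{E_j}\,u_j$ therefore enters during $|t|<\tau$ and releases the
energy $E_j$ at the $j$th delay. With the admissible pairs found above this
proves (A) and Eq.~(\ref{eq:lucas}).

For the upper bounds we must treat arbitrary pulses, including those which hit
the edges. Fix a small $\epsilon<\min(\delta/10,1/150)$ and put
$N=k^{1/3-\epsilon}$. Suppose that a pulse $u$ has negligible energy in $X_2$
during a time interval of length between $k^{1/3+\delta}/2$ and $k$. We call
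this interval the \emph{pause}. Because $u$ is band limited, time derivatives,
and other functions of $i\partial_t$ which vary on the scale $k$, act on it as
convolutions with kernels that are negligible for $|t|>1/2$. We may use them
freely after shortening the pause by one unit at each end.

Let $\zeta(\rho)$ be smooth, equal to one for $\rho\le r$ and to zero near
$\rho=1$. Then $v=u-\zeta u^*$ vanishes on the entire boundary of $H$. During
the pause $v-u$ and $\Box v=2\nabla\zeta\cdot\nabla u^*+u^*\Delta\zeta$ are
negligible. Expand $v$ in the modes of the closed hat, with eigenfrequencies
$\lambda$. The negative frequency components and those with
$\lambda\notin[k/2,4k]$ are negligible, since $i\partial_t\pm\lambda$ can be
inverted for them on $[k,2k]$. The other components evolve freely up to
negligible errors. So during the pause $u$ agrees in $H$, up to negligible
energy, with a finite sum
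\begin{equation}
w=\sum_{m,\lambda}c_{m\lambda}J_m(\lambda\rho)e^{im\theta-i\lambda t},
\qquad w^*=-w,
\label{eq:w}
\end{equation}
over zeros $\lambda\in[k/2,4k]$ of $J_m$. The coefficients are bounded by a
power of $k$. We call a mode \emph{outer} if $|m|/\lambda\ge r+N^{-2}$.
Kapteyn's inequality~\cite{watson} implies
$|J_m(m\xi)|\le\exp[-m(1-\xi^2)^{3/2}/3]$ for $m\ge0$ and $0\le\xi\le1$. Since
$k/N^3=k^{3\epsilon}$, outer modes and their gradients are negligible on the
opening.

We test $w$ with the beams~(\ref{eq:beam}), now with $h=1$ on $[1/2,4]$.
Equation~(\ref{eq:w}) defines a free wave in the whole plane. By the
orthogonality relation of the Hankel transform and $S_m(\lambda)=1$, its energy
product with $U_n$ is, up to a negligible error,
\begin{gather}
P(\phi_0,t_0)=\sum_{m,\lambda}\alpha_{m\lambda}e^{im\phi_0-i\lambda t_0},
\label{eq:P}\\
\alpha_{m\lambda}=4\pi\lambda\,c_{m\lambda}\,
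\chi\bigl(N^2(m/\lambda-b)/\kappa\bigr).\nonumber
\end{gather}
It does not depend on $n$. Conservation of the energy product of $u$ with the
approximate solutions gives two rules.

(i) \textit{$P$ is negligible if a clear passage with $|n|\le N$ goes through
the opening during the pause, at least one unit from its ends.} Indeed, at one
of the times $t_*\pm d$ the beam $U_n$ lies in $H$, and its product with $u$ is
$P$. At the other it lies in $X_2$, where $u$ is negligible.

(ii) \textit{$P$ is negligible if $t_0$ lies in the pause, all passages from
$0$ to some $n$ with $|n|\le N$ are clear and miss the opening, and $u$ has
negligible energy in $H$ at time $t_n$.} Here we use Eq.~(\ref{eq:closed}). At
time $t_0$ only $U_0$ is in the disk, and since $w$ is odd the product with $u$
is $P$. At time $t_n$ the product is negligible.

To extract coefficients, let $\psi$ be a Schwartz function whose transform
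$\hat\psi(\omega)=\int\psi(t)e^{i\omega t}dt$ is real and supported in
$[-1/2,1/2]$, with $\hat\psi(0)=1$. Then
\begin{multline}
\int\psi(t)P(\phi,t'+t)e^{i\omega t}dt\\
=\sum_{m,\lambda}\alpha_{m\lambda}\hat\psi(\omega-\lambda)
e^{im\phi-i\lambda t'} .
\label{eq:window}
\end{multline}
Times $|t|>k^\epsilon$ contribute negligibly. At most one $\lambda$ contributes
for each $m$, because the zeros of $J_m$ are more than 3 apart.

Call $b$ \emph{drained} if every ray with this impact parameter has a clear
passage through the opening for some $0\le n\le N$. If $b=m/\lambda$ is
drained, then $c_{m\lambda}$ is negligible. This follows from rule (i) and
Eq.~(\ref{eq:window}), with $\omega=\lambda$ and $t'$ in the middle of the
pause. For $r=r_*$ all $b$ with $8/N^2\le\beta\le\beta_r-8/N^2$ are drained. For
$\beta\ge1/N$ this is seen from Eq.~(\ref{eq:gap}): one of $q+q'$ successive
points lies at least $(\ell-a-a')/2\ge c/N$ inside the hole, and $q+q'\le N$
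because $\beta_r-\beta<0.448/q^2$ and $q'<3q$ for $q\ge4$. For $\beta<1/N$ the
points less than $c/N$ inside the hole, together with those outside it, form an
arc of length at most $3\beta+2c/N$. An orbit crosses it in fewer than $N$
steps.

For general $r$ put $Q=N^{1/3}$. By Eq.~(\ref{eq:ell}), $\ell\ge4/Q$ outside a
$\beta$ interval of length $O(Q^{-2})$. Dirichlet's theorem gives a reduced
$p/q$ with $q\le Q$ and $a=|q\beta-p|\le1/Q$. If $a\ge2/N$, the covering
property shows that $b$ is drained. The remaining $\beta$ fill $O(Q^2)$
intervals of total length $O(Q/N)$. Let $\Lambda$ be the set of frequencies of
the modes which are neither outer nor drained. Counting the possible $m$, we
see that a unit interval contains at most $\nu$ of its elements, where
\begin{equation}
\nu\asymp
\begin{cases}
kN^{-2}=k^{1/3+2\epsilon},&r=r_*,\\
kN^{-2/3}=k^{7/9+2\epsilon/3},&\text{any }r .
\end{cases}
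\label{eq:nu}
\end{equation}

We now show that a pause of length $T\ge\nu k^{2\epsilon}$ cannot end abruptly.
The idea is that of the Szeg\H{o}--Kolmogorov prediction theory~\cite{dym}: a
signal with a thin spectrum is determined by its past. Let the shortened pause
end at $t=0$. Let $w_H$ equal $w$ in $H$ and zero in $X$, and put
$f(t)=\Box w_H\in H^{-1}$. This is the normal derivative of $w$, concentrated
on the opening. It is negligible during the pause, because $\Box u=0$. At all
times it is a sum of exponentials with frequencies in $\Lambda$, up to a
negligible term. Consider the filter
\begin{equation}
\Gamma(\omega)=\exp\Bigl[-(\ln k)^2\sum_{\lambda\in\Lambda}
\frac{i\sigma}{\omega-\lambda+i\sigma}\Bigr],\quad
\sigma=\frac{k^{-\epsilon}}{\nu}.
\end{equation}
Each term of the sum has positive real part for
$\mathrm{Im}\,\omega>-\sigma$. Hence $|\Gamma|\le1$ there, and
$|\Gamma|\le e^{-(\ln k)^2}$ on $\Lambda$. On the line $\mathrm{Im}\,\omega=1$
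the real part of the sum is $O(\sigma\nu)$, so $|\Gamma|\ge1/2$ on that line.
Moreover $\Gamma-1$ decreases like $1/|\omega|$. By the Paley--Wiener theorem
$\Gamma=1+\hat g$, where $g(t)$ vanishes for $t<0$ and the $L^2$ norm of
$e^{\sigma t/2}g$ is bounded by a power of $k$.

Since $\Gamma$ is negligible on $\Lambda$, the filtered signal $f+g*f$ is
negligible at all times. Split $f=f_-+f_+$ into its parts before and after
$t=0$. For $t>0$ the term $g*f_-$ is negligible: the pause contributes
negligibly, and earlier times are suppressed by $e^{-\sigma T/2}$, with
$\sigma T\ge k^\epsilon$. Thus $f_++g*f_+$ is negligible. Plancherel's theorem
on the line $\mathrm{Im}\,\omega=1$ gives
\begin{equation}
\|e^{-t}f_+\|_{L^2}\le2\,\|e^{-t}(f_++g*f_+)\|_{L^2}.
\end{equation}
The same applies to $\partial_tf$. Therefore $w_H$ remains an approximate
solution for any bounded time after the pause. Under the hypothesis of (C),
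$u-w_H$ has negligible energy in $\rho<D+3$ at the end of the shortened pause.
By finite propagation speed its energy in $\rho<2$ stays negligible for a
further time $D+1$. With the first line of Eq.~(\ref{eq:nu}) this completes the
proof of (C). With the second line it proves (B) for $T\ge k^{4/5}$. For we may
apply it to the last part of the interval $[\tau,T-\tau]$, and the energy would
then still be in the hat at time $T+\tau$.

It remains to exclude a clean return with $k^{1/3+\delta}\le T\le k^{4/5}$. Now
the outer modes of $w$ have negligible coefficients. Indeed, by Green's formula
the projection of $u$ on such a mode is an oscillator driven by the integral,
over the opening, of $u$ times the normal derivative of the mode. This force is
negligible, and so is the amplitude at $t=-\tau$.

For any other mode, let $b$ be its ratio $m/\lambda$ and $\omega$ its
frequency. Put $t'=\tau+4+k^\epsilon$, and choose $J\asymp k^\epsilon$ such that
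$t_{-J}<-\tau$ whenever $|t_0-t'|\le k^\epsilon$. Let $\mathcal E$ be the set of
$\phi_0$ for which some $\phi_n/\pi$ with $-J\le n\le0$ is within $3J/N$ of an
end of the hole. Its measure is $O(k^{2\epsilon}/N)$. For these $t_0$ and for
$\phi_0\notin\mathcal E$ we claim that $P$ is negligible. If all passages from
$-J$ to $0$ miss the opening, rule (ii) applies. Otherwise one of them, say the
$n$th, lies at least $3J/N$ inside the hole. Dirichlet's theorem gives
$1\le j\le N/(2J)$ with $\|2Jj\beta\|\le2J/N$. The passage $n+2Jj$ then goes
clearly through the opening during the pause, and rule (i) applies.

Let $P_1(\phi)$ be the function~(\ref{eq:window}) at time $t'$, and $P_2(\phi)$
the same function at time $T-t'$. We have shown that $P_1$ is negligible outside
a set of measure $O(k^{2\epsilon}/N)$. By time reversal the same holds for
$P_2$. We show that dispersion does not allow this unless both are negligible.
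Their Fourier coefficients vanish unless $s=m/\omega$ obeys
$|s-b|\le2\kappa/N^2$, and
\[
|P_{2m}|=|P_{1m}|,\qquad
P_{1m}\overline{P_{2m}}=|P_{1m}|^2e^{i\lambda T'} .
\]
Here $T'=T-2t'$, and $\lambda$ is the zero of $J_m$ within $1/2$ of $\omega$.
Let $n_m$ be the integer nearest to $T'/(2\sqrt{1-s^2})$. Since
$S_m(\lambda)=1$, the phase of $S_m(\omega)^{n_m}e^{i(\lambda-\omega)T'}$ is
\[
(\omega-\lambda)\bigl(2n_m\sqrt{1-s^2}-T'\bigr)+O(T/k),
\]
which is at most $1/2+o(1)$ in modulus. It follows that
\begin{equation}
\begin{split}
\frac12\sum_m|P_{1m}|^2
&\le\Bigl|\sum_mS_m(\omega)^{n_m}P_{1m}\overline{P_{2m}}\Bigr|\\
&\le K\,\|P_1\|_{L^1}\|P_2\|_{L^1},
\end{split}
\label{eq:disp}
\end{equation}
where $K=\sup_\phi|\sum_mS_m(\omega)^{n_m}e^{im\phi}|$, summed over the above
range of $m$. This range has length $O(k/N^2)$ and splits into $O(1+T/N^2)$
intervals of constant $n_m$. On each of them the phase has second derivative
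$2n_m\partial_m^2\Theta\asymp T/k$ by Eq.~(\ref{eq:debye}). Van der Corput's
estimate~\cite{graham} bounds an exponential sum of length $l$, whose phase has
second derivative $\asymp\mu<1$, by $O(l\mu^{1/2}+\mu^{-1/2})$. Hence
\begin{equation}
K\lesssim(k/T)^{1/2}+(kT)^{1/2}/N^2 .
\end{equation}
By the Cauchy--Schwarz inequality the product of the $L^1$ norms is
$O(k^{2\epsilon}/N)\sum|P_{1m}|^2$ plus a negligible term. Up to such a term and
a constant, the right hand side of Eq.~(\ref{eq:disp}) is therefore at most
\begin{equation}
\Bigl[k^{3\epsilon}\Bigl(\frac{k^{1/3}}T\Bigr)^{1/2}
+k^{5\epsilon}\Bigl(\frac Tk\Bigr)^{1/2}\Bigr]\sum_m|P_{1m}|^2 .
\end{equation}
The bracket tends to zero. So $P_1$ is negligible, and with it the coefficient
of the chosen mode. The estimates are uniform in the mode, and thus $w$ is
negligible. This contradicts the fact that it carries the energy of the pulse,
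and (B) is proved.

The experiment~\cite{dietz09} showed that the classical delay times of the hat
are visible in its wave response. We have shown that at short wavelength the
response can be made to consist of these echoes alone, with any distribution of
energy. This covers any finite set of distinct classical echoes at the opening
ratios $1/3$ and $1/4$ used there, and at $r_*$ it gives Fibonacci trains whose
length grows without bound. The exponent $1/3$ has a simple meaning: the rays
which carry an echo of $q$ bounces fill a phase space cell of size
$q^{-1}\times q^{-2}$, and a wave needs an area $1/(kR)$. The results are
asymptotic, and we have not estimated the constants. They make no quantitative
prediction for~\cite{dietz09}, where $(kR)^{1/3}<5$ and the exterior is three
dimensional. They also require a shaped wave front, as in~\cite{gerardin},
instead of a single dipole antenna. The upper bounds concern leakage smaller
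than every power of $kR$. Whether longer delays become possible when a fixed
fraction of the energy may be lost remains open.

\begin{thebibliography}{99}

\bibitem{stoeckmann} H.-J. St\"ockmann, \textit{Quantum Chaos: An Introduction}
(Cambridge University Press, Cambridge, 1999).

\bibitem{dembowski} C. Dembowski \textit{et al.}, Phys. Rev. Lett. \textbf{93},
134102 (2004).

\bibitem{bunimovich} L. A. Bunimovich, Chaos \textbf{11}, 802 (2001).

\bibitem{dietz06} B. Dietz, T. Friedrich, M. Miski-Oglu, A. Richter,
T. H. Seligman, and K. Zapfe, Phys. Rev. E \textbf{74}, 056207 (2006).

\bibitem{slater} N. B. Slater, Proc. Cambridge Philos. Soc. \textbf{63}, 1115
(1967).

\bibitem{altmann} E. G. Altmann, A. E. Motter, and H. Kantz, Chaos \textbf{15},
033105 (2005).

\bibitem{georgiou} C. P. Dettmann and O. Georgiou, J. Phys. A \textbf{44},
195102 (2011).

\bibitem{dettmann} C. P. Dettmann, \textit{How sticky is the chaos/order
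boundary?}, arXiv:1603.00667.

\bibitem{tsugawa} S. Tsugawa and Y. Aizawa, J. Phys. Soc. Jpn. \textbf{83},
024002 (2014), as discussed in~\cite{dettmann}.

\bibitem{dietz09} B. Dietz, T. Friedrich, M. Miski-Oglu, A. Richter,
F. Sch\"afer, and T. H. Seligman, \textit{Nonperiodic echoes from quantum
mushroom billiard hats}, arXiv:0908.4193.

\bibitem{rotter} S. Rotter, P. Ambichl, and F. Libisch, Phys. Rev. Lett.
\textbf{106}, 120602 (2011).

\bibitem{gerardin} B. G\'erardin \textit{et al.}, Phys. Rev. B \textbf{94},
014209 (2016).

\bibitem{fishman} S. Fishman, D. R. Grempel, and R. E. Prange, Phys. Rev. A
\textbf{36}, 289 (1987).

\bibitem{watson} G. N. Watson, \textit{A Treatise on the Theory of Bessel
Functions}, 2nd ed. (Cambridge University Press, Cambridge, 1944), Chap.~VIII.

\bibitem{dym} H. Dym and H. P. McKean, \textit{Gaussian Processes, Function
Theory, and the Inverse Spectral Problem} (Academic Press, New York, 1976).

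\bibitem{graham} S. W. Graham and G. Kolesnik, \textit{Van der Corput's Method
of Exponential Sums} (Cambridge University Press, Cambridge, 1991),
Theorem~2.2.

\end{thebibliography}

\end{document}
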